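\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}
\newcommand{\two}{\langle 2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
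\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}

\begin{document}
\title{Strickland's theorem for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlank and Stapleton, extending a theorem of Strickland, showed that the Morava $E$-theory of the iterated free loop spaces of a symmetric group, modulo transfers, classifies subgroups of a $p$-divisible group. We extend this result to the alternating groups, for every prime, height and number of loops. At odd primes we obtain a ramified double cover of the scheme of subgroups. At the prime $2$ we obtain a scheme that is not flat: two copies of the scheme of subgroups with sum zero, glued along the cyclic subgroups. The proof combines a calculation in the dihedral group of order eight with a reduction to representation theory.
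\end{abstract}

\maketitle

\section{Introduction and outline}

Let $E$ be a Morava $E$-theory of height $n\geq1$ at a prime $p$, and let $\G$ be the $p$-divisible group of its formal group. For a few families of finite groups, the $E$-cohomology of the classifying space solves a moduli problem built from $\G$. The basic case is that of the symmetric groups. Write $\Loops$ for the $p$-adic free loop space functor and put $\G_h=\G\oplus(\QZ)^h$. For $m=p^k$, Schlank and Stapleton \cite{SS} proved that
\begin{equation}\label{e:SS}
\Spec(E^0(\Loops^hB\Sigma_m)/I_{tr})\cong\Sub_m(\G_h).
\end{equation}
Here $I_{tr}$ is generated by transfers from the subgroups $\Sigma_l\times\Sigma_{m-l}$ with $0<l<m$, and the right side classifies subgroups of order $m$. The case $h=0$ is Strickland's theorem \cite{Str}, whose freeness assertion has a recent short proof \cite{Sta26}. There are similar results for iterated wreath products of symmetric groups \cite{Nel}, and for abelian groups \cite{HS}, where one must first discard torsion \cite{BS}.

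In this paper we lift \eqref{e:SS} to the alternating group $\Alt_m$. The ideal $I_{tr}$ is then generated by transfers from the subgroups $\Alt_m\cap(\Sigma_l\times\Sigma_{m-l})$. Character theory suggests the shape of the answer:
\begin{itemize}
\item A transitive commuting tuple in $\Sigma_m$ corresponds to a subgroup $H\subset\G_h$. It lies in $\Alt_m$ exactly when the points of $H$ add up to zero, and its conjugacy class then splits in two.
\item For odd $p$ the sum is always zero. The two classes are separated by the Euler class of the reduced permutation representation.
\item For $p=2$ the sum is zero exactly when $H$ is not cyclic. If $m\geq8$, one of the two classes is preferred, so the double cover is generically trivial.
\end{itemize}
The problem is to find out how the two sheets meet in characteristic $p$. The answer is a scheme $\Or_m(\G_h)$ of \emph{oriented subgroups}, which we now define.

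Let $p$ be odd, and fix a coordinate $x$ on the formal group with $x(-g)=-x(g)$. For a subgroup $H\subset\G_h$, let $H_0=H\cap\G$ have order $j$, and put
\[
\delta(H)=(-1)^{(j-1)/2}\prod_{g\in H_0-[0]}x(g),
\]
where the product is the norm of $x$ along the divisor $H_0-[0]$. We define $\Or_m(\G_h)$ to be the functor
\[
R\mapsto\{(H,s)\mid H\in\Sub_m(\G_h)(R),\ s\in R,\ s^2=\delta(H)\}.
\]

Let $p=2$. Let $Z\subset\Sub_m(\G_h)$ be the closed subscheme on which the sum of the points of $H$ is zero. Let $\Cyc\subset\Sub_m(\G_h)$ be the scheme-theoretic closure of the locus where $2$ is invertible and $H$ is cyclic. We define
\[
\Or_m(\G_h)=Z\sqcup_{Z\cap\Cyc}Z.
\]

\begin{mainthm}
Let $n\geq1$, $h\geq0$ and $m=p^k$, where $k\geq1$ if $p$ is odd and $k\geq3$ if $p=2$. There is an isomorphism of schemes over $\Sub_m(\G_h)$
\[
\Spec(E^0(\Loops^hB\Alt_m)/I_{tr})\cong\Or_m(\G_h).
\]
Conjugation by an odd permutation acts by $s\mapsto-s$ if $p$ is odd, and exchanges the two copies of $Z$ if $p=2$.
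\end{mainthm}

No torsion is discarded in this statement. The group $\Alt_4$ at the prime $2$ is exceptional and is treated in the appendix. For all other $m\geq2$ the ring is zero. At odd primes \eqref{e:SS} is the invariant part of the theorem. We use \eqref{e:SS} as an input and do not reprove it.

At the prime $2$ the proof also gives a new result about symmetric groups. Restricting to one component of the loop space gives the reflection groups $G(r,2,j)$, which for $r=2$ are the Weyl groups of type $D$. We write $\Sub^{A^*}_m(\G_h)$ for the component of subgroups that project onto $A^*\subset(\QZ)^h$.

\begin{maincor}
Let $p=2$ and $m=2^k\geq4$.
\begin{enumerate}
\item The $E^0$-module $E^0(\Loops^hB\Alt_m)/I_{tr}$ is the sum of a finite free module and exactly one copy of $E^0/2$.
\item The scheme $\Cyc$ is finite and flat over $E^0$. Its ring of functions is the quotient of $E^0(\Loops^hB\Sigma_m)/I_{tr}$ by the transfer from $\Alt_m$.
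\item Suppose $m=rj\geq8$ with $r,j\geq2$, and let $A=\Z/r$. Then $E^0(BG(r,2,j))/I_{tr}$ is free, and its spectrum is the part of $\Or_m(\G_1)$ over $\Sub_m^{A^*}(\G_1)$. Here $I_{tr}$ is generated by transfers from the subgroups that are intransitive on the $j$ coordinates.
\end{enumerate}
\end{maincor}

We do not treat the groups $G(r,d,j)$ with $d>2$.

The closest earlier calculation is that of the mod $2$ cohomology of alternating groups by Giusti and Sinha \cite{GS}. They find pairs of conjugate generators with product zero, and exceptional relations beginning at $\Alt_4$. Our gluing is an $E$-theoretic counterpart of that pattern. The Morava $K$-theory of $\Alt_4$ is computed in \cite{Bru}. At odd primes our result is close to Rezk's analysis of power operations on odd-degree classes \cite{Rez09}. Three of our tools are borrowed: reduction to height $1$ comes from \cite{SS}, permutation modules from \cite{Hun,HKR,Kri}, and the linearization of extended powers from \cite{Rez12,Nel}.

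\paragraph{\emph{Outline}} Section \ref{s:char} collects what we need from \cite{SS}. Section \ref{s:groups} describes centralizers in alternating groups and singles out the preferred conjugacy classes. In Section \ref{s:covers} we study the $E$-theory of a double cover of a wreath product. The calculation there replaces the freeness theorems on which \cite{SS} relies. Section \ref{s:or} identifies the ideals of $Z$ and $\Cyc$. In Section \ref{s:main} we prove the theorem. At the prime $2$, representation theory gives it in codimension $1$. Because of the torsion, a further argument is needed in codimension $2$.

\section{Reduction to $K$-theory}\label{s:char}

We write $\cO=E^0\cong W(\kappa)[\![u_1,\ldots,u_{n-1}]\!]$. All modules are finitely generated. A space is \emph{$E$-free} if its $E$-cohomology is finite free and concentrated in even degrees, and a group $G$ is $E$-free if $BG$ is. The space $\Loops^hBG$ is the disjoint union of the classifying spaces of the centralizers of the maps $\alpha:\Z_p^h\to G$, taken up to conjugacy. Put
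\[
S=E^0(\Loops^hB\Sigma_m)/I_{tr},\qquad N=E^0(\Loops^hB\Alt_m)/I_{tr}.
\]
There are maps $\res:S\to N$ and $\tr:N\to S$, and conjugation by an odd permutation is an involution $\sigma$ of $N$.

If $m=2$ then $N=0$. The same holds if $m>2$ is not a power of $p$. Indeed, some $\binom ml$ with $0<l<m$ is then prime to $p$, and the corresponding transfer of $1$ is a unit on every component. From now on $m=p^k\geq3$.

A map $\alpha:\Z_p^h\to\Sigma_m$ is \emph{monotypical} if its orbits are all isomorphic. In that case its centralizer is $A\wr\Sigma_j$, where $A$ is the image of $\alpha$ and $m=|A|j$. Let $\Nm:A\wr\Sigma_j\to A$ add the coordinates.

\begin{thm}\label{t:SS}\cite{SS}
The ring $S$ is free over $\cO$, and $\Spec S\cong\Sub_m(\G_h)$. The universal subgroup is the divisor of the permutation representation. The factor of $S$ indexed by $\alpha$ is zero unless $\alpha$ is monotypical. In the monotypical case it is the ring of functions on $\Sub_m^{A^*}(\G_h)$, and it is the quotient of $E^0(BA\wr\Sigma_j)$ by the transfers from the subgroups $A\wr(\Sigma_l\times\Sigma_{j-l})$. For $p$-adic $K$-theory, $\Nm$ identifies this factor with $\Z_p[A^*]$.
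\end{thm}

By the character theory of \cite{HKR}, the rings $S[1/p]$ and $N[1/p]$ are finite \'etale over $\cO[1/p]$. Their geometric points are the conjugacy classes of transitive maps from $\Z_p^{n+h}$ to $\Sigma_m$ and to $\Alt_m$. A map with image $Q$ corresponds to the subgroup $H=Q^*$. Transfers are given by the usual formula for induced characters. In particular $S$ is reduced.

\begin{prop}\label{p:red}
There is a ring $\Lambda$, faithfully flat over both $\cO_{(p)}$ and $\Z_p$, with the following property. Let $G$ be a finite group in which the centralizers of commuting tuples of elements of $p$-power order are $E$-free. Then there is a ring isomorphism
\[
\Lambda\otimes_{\cO}E^0(\Loops^hBG)\cong\Lambda\otimes_{\Z_p}K_p^0(\Loops^{n+h-1}BG).
\]
These isomorphisms commute with restrictions and transfers, and they match the transfers of $1$ from any subgroup. For $G=\Sigma_m$ they are compatible with Theorem \ref{t:SS} and with an isomorphism $\Lambda\otimes\G_h\cong\Lambda\otimes(\mu_{p^\infty}\oplus(\QZ)^{n+h-1})$.
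\end{prop}
\begin{proof}
Section 2 of \cite{SS} constructs a ring spectrum $\bar C_1=L_{K(1)}(C_1\wedge K_p)$, where for $n=1$ we read $C_1=E$. For every $G$ there are natural maps
\[
E^0(\Loops^hBG)\to\bar C_1^0(\Loops^{n+h-1}BG)\leftarrow K_p^0(\Loops^{n+h-1}BG).
\]
The first comes from the character map of \cite{Sta13}, which commutes with transfers by \cite[Theorem 2.18]{Sta15}. It is shown in \cite[Section 2]{SS} that both become isomorphisms on extending scalars to $\bar C_1^0$. This is stated for good groups, but the proof uses only that they are $E$-free. The compatibility with Theorem \ref{t:SS} is established in the proof of the main theorem of \cite{SS}.

The ring $\bar C_1^0$ is the $p$-completion of a flat $\cO$-algebra in which $p$ is not a unit. Hence $\Lambda=\bar C_1^0\otimes_\cO\cO_{(p)}$ has no $p$-torsion and $\Lambda/p\neq0$. It is therefore faithfully flat over both discrete valuation rings.
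\end{proof}

To return from $\cO_{(p)}$ to $\cO$ we use two facts. A free $\cO$-module $M$ equals $M[1/p]\cap M_{(p)}$. A sum of copies of $\cO$ and $\cO/p$ injects into its localization at $(p)$.

\section{Centralizers in alternating groups}\label{s:groups}

This section contains the group theory that we need. Let $A$ be a finite abelian $p$-group, and let $\chi$ be the sign character of the action of $A\wr\Sigma_j$ on $A\times\{0,\ldots,j-1\}$.

\begin{lemma}\label{l:sign}
If $p$ is odd or $A=0$, then $\chi$ is the sign character of $\Sigma_j$. If $p=2$ and $A$ is not cyclic, then $\chi$ is trivial. If $p=2$ and $A\neq0$ is cyclic, then $\chi=\psi\circ\Nm$, where $\psi$ is the character of $A$ of order two.
\end{lemma}
\begin{proof}
A translation of $A$ is odd exactly when it is a single cycle of even length. Exchanging two blocks has sign $(-1)^{|A|}$.
\end{proof}

Thus a monotypical $\alpha$ lands in $\Alt_m$ unless $p=2$, $j=1$ and $A$ is cyclic. We call those components \emph{odd} and the others \emph{even}. The covering $\Loops^hB\Alt_m\to\Loops^hB\Sigma_m$ is empty over an odd component. Over an even component it is the double cover classified by $\chi$. The coverings that define $I_{tr}$ for $\Alt_m$ are pulled back from those for $\Sigma_m$. If $\alpha$ is not monotypical, its centralizer lies in a partition subgroup, so it contributes nothing to $N$.

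For the rest of the section $p=2$.

\begin{lemma}\label{l:intrans}
Let $G$ act on a set $X$. A subgroup of $G\wr C_2$ that is intransitive on $X\sqcup X$ either lies in $G\times G$ or is conjugate into $G'\wr C_2$, where $G'$ is the stabilizer of a nonempty proper subset of $X$.
\end{lemma}
\begin{proof}
Suppose that the subgroup exchanges the two copies of $X$. A nonempty proper invariant subset then has the form $X'\sqcup gX'$ with $g\in G$. After conjugating we may take $g=1$.
\end{proof}

An \emph{orientation} of a finite set is an ordering up to even permutations. Let $Q$ be a noncyclic abelian group of order $m=2^k\geq8$ acting simply transitively on $X$. It has an odd number of subgroups of index two. Two of them are cyclic if $Q\cong\Z/(m/2)\times\Z/2$, and none is cyclic otherwise. So the number $\nu(Q)$ of noncyclic subgroups of index two is odd.

Choose such a subgroup $Q'$, an ordered $Q'$-orbit $X'$, and $g\in Q\setminus Q'$. The \emph{canonical orientation} of $X$ is $(X',gX')$. We call a transitive noncyclic abelian subgroup of $\Alt_m$ \emph{positive} if its canonical orientation is the standard one. Conjugation by an odd permutation exchanges positive and nonpositive subgroups.

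\begin{lemma}\label{l:pos}
The canonical orientation does not depend on the choices. A transitive abelian subgroup $Q\subset\Alt_m$ has $2\nu(Q)$ fixed points on $\Alt_m/(\Alt_{m/2}\wr\Sigma_2)$ if it is positive, and has none otherwise.
\end{lemma}
\begin{proof}
By Lemma \ref{l:sign}, $Q'$ acts evenly on its orbits, which have even size. So the orientation depends only on $Q'$. Let $Q''$ be another choice. Take $u\in Q'\setminus Q''$, $v\in Q''\setminus Q'$, and an ordered orbit $X_0$ of $Q'\cap Q''$. The two orientations are
\[
(X_0,uX_0,vX_0,uvX_0)\quad\text{and}\quad(X_0,vX_0,uX_0,uvX_0).
\]
They differ by an exchange of two blocks of even size $m/4$, so they agree.

A coset is an unordered pair of complementary oriented halves that together give the standard orientation. If $Q$ fixes it, the halves are the orbits of a subgroup $Q'$ of index two that preserves their orientations. Thus $Q'$ is noncyclic. The orientation of the first half may be chosen in two ways, and it determines that of the second. In both cases the total orientation is the canonical one.
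\end{proof}

For $c\in A$, define $g_c\in A\wr\Sigma_j$ by $g_c(u,i)=(u,i+1)$ for $i<j-1$ and $g_c(u,j-1)=(u+c,0)$. Let $Q_c$ be generated by $g_c$ and the diagonal copy of $A$. It is abelian and simply transitive.

\begin{lemma}\label{l:gc}
Let $|A|j=2^k\geq8$ and $A\neq0$. Suppose that $A$ is not cyclic, or that $j\geq2$ and $c\in2A$. Then $Q_c$ is not cyclic. If $A$ is cyclic and $j=2$, its canonical orientation is $\psi(c/2)$ times a fixed orientation. Otherwise the canonical orientation does not depend on $c$.
\end{lemma}
\begin{proof}
The group $Q_c$ acts evenly, so it is not cyclic. If $j=1$ then $Q_c=A$. Suppose that $j\geq4$, or that $j=2$ and $A$ is not cyclic. The subgroup $\langle A,g_c^2\rangle$ acts evenly on its orbit $A\times\{0,2,\ldots,j-2\}$, so we may take it for $Q'$. The restriction of $g_c$ to this orbit does not depend on $c$.

Suppose that $A$ is cyclic and $j=2$, so that $|A|\geq4$. Write $c=2b$, and let $g'$ be the composite of $g_c$ with translation by $-b$. It has order two, and $\langle2A,g'\rangle$ is noncyclic of index two. Order $X_0=A\times\{0\}$. An exchange of two blocks of size $|2A|$, as in Lemma \ref{l:pos}, shows that the canonical orientation is $(X_0,g'X_0)$. This differs from the fixed orientation $(X_0,g_cX_0)$ by the sign $\psi(b)$.
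\end{proof}

\section{The Morava $E$-theory of double covers}\label{s:covers}

The aim of this section is to follow the $E$-theory of a double cover, modulo transfers, through a wreath product. We use the power operation $P:E^0(X)\to E^0(X^j_{hG})$ for $G\subset\Sigma_j$. It is multiplicative, it is additive modulo transfers from intransitive subgroups, and it commutes with transfers in $X$; see \cite{BMMS} and \cite[Section 2]{Nel}. It takes Thom classes to Thom classes, so it takes Euler classes to Euler classes up to units. The following lemma is standard.

\begin{lemma}\label{l:basis}
Let $X$ be $E$-free, let $\{b_i\}$ be a basis of $E^0(X)$, and let $G\subset\Sigma_j$ be transitive. Modulo transfers from intransitive subgroups of $G$, the ring $E^0(X^j_{hG})$ is free over the corresponding quotient of $E^0(BG)$, with basis $\{P(b_i)\}$.
\end{lemma}
\begin{proof}
The $E$-module $(E^X)^{\otimes j}$ is the permutation module on the words of length $j$ in the $b_i$. A constant word contributes the summand $E^0(BG)P(b_i)$. Any other word has an intransitive stabilizer, so its summand consists of transfers.
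\end{proof}

\subsection{Permutation systems}
For the rest of the section $p=2$. Put
\[
R=E^0(BC_2)=\cO[\![x]\!]/[2](x),\qquad \two(x)=[2](x)/x,\qquad D=R/\two(x).
\]
We regard $\cO=R/x$ as an $R$-module.

Let $Y$ be a local system of $E$-modules on $BC_2$. Put $Y\up=\pi_0Y^{hC_2}$ and $Y\down=\pi_0Y$. These are the groups of maps into $Y$ from the trivial system $\one=E$ and from the induced system $\bC=E^{C_2}$. Let $\cP$ be the homotopy category of retracts of finite sums of copies of $\one$ and $\bC$. By checking on these two objects we see that
\begin{equation}\label{e:inv}
\res:Y\up/x\xrightarrow{\ \cong\ }(Y\down)^\sigma\qquad\text{for }Y\in\cP.
\end{equation}

A \emph{Mackey module} is an additive contravariant functor from $\cP$ to abelian groups. It is determined by an $R$-module $M\up$, an $\cO[C_2]$-module $M\down$, and maps $\res$ and $\tr$ between them. These satisfy
\[
\tr\res=\two(x),\qquad \res\tr=1+\sigma,\qquad \res x=0,\qquad x\tr=0.
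\]
Every local system gives a Mackey module, and the objects of $\cP$ give projective ones.

For a finite group $G$ with a character $\chi:G\to C_2$, let $Y_G$ be the direct image of the constant system $E$ along $B\chi$. Then $Y_G\up=E^0(BG)$, and $Y_G\down$ is $E^0$ of the double cover. We give $G\times G'$ the product character. We give $G\wr C_2$ the character that is the product character on $G\times G$ and is trivial on the swap. Note that $Y_{C_2}=\one$ for the identity character, and that the trivial group gives $\bC$.

For $Y,Y'\in\cP$, let $Y*Y'$ be the direct image of $Y\boxtimes Y'$ along $C_2\times C_2\to C_2$. Let $\mathbb{P}Y$ be the direct image of $Y\boxtimes Y$ along $C_2\wr C_2\to C_2$. If $Y_G$ and $Y_{G'}$ lie in $\cP$, the K\"unneth theorem gives $Y_{G\times G'}=Y_G*Y_{G'}$ and $Y_{G\wr C_2}=\mathbb PY_G$.

\begin{prop}\label{p:perm}
The category $\cP$ is closed under $*$ and $\mathbb P$. If $G$ is a product of groups $A\wr\Sigma_j$ with $A$ an abelian $2$-group, and $\chi$ is the sign character, then $Y_G\in\cP$.
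\end{prop}
\begin{proof}
The system $\bC*Y$ is the tensor product of $\bC$ with the underlying module of $Y$, and $\one*\one=E^{BC_2}\otimes\one$. Since
\begin{equation}\label{e:sum}
\mathbb P(Y\oplus Y')=\mathbb PY\oplus\mathbb PY'\oplus(Y*Y'),
\end{equation}
it remains to consider $\mathbb P\bC=E^{BC_2}\otimes\bC$ and $\mathbb P\one$. The kernel of the character of $C_2\wr C_2$ is a Klein four group. It has a complement of order two, which exchanges two of its generators. So $\mathbb P\one$ is $E^{BC_2}\otimes_EE^{BC_2}$ with the swap action, and this lies in $\cP$.

If $\chi$ is trivial on $A$, then $Y_A=E^{BA}\otimes\bC$. If $A$ is cyclic and $\chi=\psi$, then $E^0(BA)$ is free over $R$ and $E^0(BA)/x=E^0(B\ker\psi)$. In that case a basis identifies $Y_A$ with a sum of copies of $\one$. A Sylow $2$-subgroup of $G$ is built from these groups and $\Sigma_2$ by products and wreath products with $C_2$. Finally, $Y_G$ is a retract of the system of any subgroup of odd index, because the transfer of $1$ is a unit in the local ring $E^0(BG)$.
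\end{proof}

In particular Proposition \ref{p:red} applies to $\Sigma_m$, to its partition subgroups, and to their intersections with $\Alt_m$.

\subsection{The wreath product functor}
For $Y\in\cP$, let $F(Y)$ be the cokernel, in Mackey modules, of the transfer $Y*Y\to\mathbb PY$. By \eqref{e:sum} the functor $F$ is additive. It therefore extends uniquely to a right exact functor on Mackey modules that have a presentation by objects of $\cP$.

Let $\bN(A,j)$ be the quotient of the Mackey module of $Y_{A\wr\Sigma_j}$ by the transfers from subgroups that are intransitive on the $j$ blocks. On an even component, $\bN(A,j)\up$ and $\bN(A,j)\down$ are the factors of $S$ and $N$.

\begin{lemma}\label{l:retract}
If $j$ is a power of $2$ and $|A|j\geq2$, then $\bN(A,2j)$ is a retract of $F(\bN(A,j))$.
\end{lemma}
\begin{proof}
Let $G=A\wr\Sigma_j$. The subgroup $G\wr C_2\subset A\wr\Sigma_{2j}$ has odd index, and the sign restricts to its character because $|A|j$ is even. Restriction and transfer preserve transfers from intransitive subgroups, by the double coset formula. So $\bN(A,2j)$ is a retract of the quotient of $Y_{G\wr C_2}$ by such transfers. By Lemma \ref{l:intrans} this quotient is the cokernel of $\bigoplus F(Y_{G'})\to F(Y_G)$, where $G'$ runs over the groups $A\wr(\Sigma_l\times\Sigma_{j-l})$. All of these systems lie in $\cP$, so the cokernel is $F(\bN(A,j))$.
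\end{proof}

\begin{definition}
A Mackey module is \emph{standard} if it is a finite sum of copies of $\one$, $\bC$ and
\[
\bC'=\coker(\one\to\bC),\qquad \bD=\coker(\bC\to\one),\qquad \bD'=\coker(\two(x):\one\to\one).
\]
The first two maps are restriction and transfer for the trivial subgroup of $C_2$. The pairs $(M\up,M\down)$ for these three modules are $(0,\cO)$ with $\sigma=-1$, then $(D,0)$, and then $(D,\cO/2)$.
\end{definition}

\begin{prop}\label{p:F}
Let $M$ be a retract of $F(M_0)$, where $M_0$ is standard. Then:
\begin{enumerate}
\item $M\up$ is a sum of copies of the $R$-modules $R$, $D$ and $\cO$;
\item $M\up/\tr M\down$ is free over $\cO$;
\item $M\down/\res M\up$ is a sum of copies of $\cO$ and $\cO/2$.
\end{enumerate}
\end{prop}
\begin{proof}
These properties pass to sums, and to retracts by the Krull--Schmidt theorem. So it suffices to apply $F$ to the five basic modules.

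Let $s\in C_2\wr C_2$ be the swap, let $V=\ker\chi$, and let $\zeta$ be the character whose kernel is the base group. Let $\lambda$ be the character of $V$ with kernel $\langle s\rangle$. Denote the Euler classes of $\chi$, $\zeta$ and $\lambda$ by $x$, $z$ and $a$. Put $d=2^{n-1}$ and $B=\cO[\![z]\!]/\two(z)$, with maximal ideal $\mathfrak m_B$. The ring $B$ is free over $\cO$, the element $z$ is not a zero divisor, and $B/z=\cO/2$. We have $F(\bC)=B\otimes\bC$, which has all three properties.

\emph{The module $F(\one)$.} Write $T=F(\one)\up$ and $U=F(\one)\down$. By Lemma \ref{l:basis}, $T$ has $B$-basis $1,y,\ldots,y^{2d-1}$, where $y$ is the image of the generator of $R$ under $P$. The base group meets $V$ in the center $\ker(\zeta|_V)$, so $U=B[\![a]\!]/[2](a)$. Since $\sigma\lambda=\lambda\zeta$, we have $\sigma a=a+_{\G}z$. As $2\in zB$, both $a-\sigma a$ and $a+\sigma a$ are unit multiples of $z$.

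The class $\res y$ is a unit multiple of $a\cdot\sigma a$, and $U/\mathfrak m_BU=\kappa[a]/a^{2d}$. Hence the elements $\res(y)^i$ and $a\res(y)^i$, for $i<d$, form a $B$-basis of $U$. Let $\bar T$ be the span of the elements $\res(y)^i$ with $i<d$. Since $a-\sigma a$ is not a zero divisor, $\bar T=U^\sigma$, and so
\begin{equation}\label{e:U}
\res T=\bar T,\qquad U=\bar T\oplus a\bar T.
\end{equation}
Restriction from the base group to the center is onto in $E$-theory. So the transfer ideal of $E^0(BC_2\wr C_2)$ restricts onto that of $E^0(BV)$. Now \eqref{e:inv} gives $T/x\cong\bar T$.

An abelian subgroup that is not in the base group lies in $V$ or in the cyclic subgroup of order four, on which $\chi=\zeta$. Since $T$ is torsion free, characters show that $x(x-z)=0$ in $T$. Thus $T$ is a module over $B'=B[x]/(x(x-z))$. By Nakayama's lemma it is generated by $d$ elements, and by counting ranks it is free of rank $d$.

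The ring $B'$ has $\cO$-basis $z^i,xz^i$ for $0\leq i\leq2d-2$. The elements $1$ and $xz^i$ span a copy of $R$. The elements $(x-z)z^i$ with $i\leq2d-3$ span a complement that is killed by $x$. So $B'\cong R\oplus\cO^{2d-2}$, which proves (1).

The ideal $\tr U$ is killed by $x$, so it lies in $(x-z)T$. Write $\tr a=(x-z)u$. Restricting gives $a+\sigma a=-z\res u$, so $u$ is a unit. Thus $\tr U=(x-z)T$, and $T/\tr U\cong B^d$. This proves (2), and (3) follows from \eqref{e:U}.

\emph{The module $F(\bD')$.} This is the quotient of $(T,U)$ by the element $\pi$ obtained by applying $P$ to $\two(x)\in R$. It is the transfer of $1$ from $\langle s\rangle\subset V$, so $\pi=(x-z)g$ for some $g\in T$. The element $\two(x)$ is part of a basis of $R$, so $\pi\notin\mathfrak m_BT$ by Lemma \ref{l:basis}. Therefore $g\notin(\mathfrak m_B,x)T$, and $g$ is part of a $B'$-basis of $T$.

Since $P$ is multiplicative, $y\pi=0$. Thus $\pi T=\pi B=(x-z)gB'$, and
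\[
T/\pi\cong(B')^{d-1}\oplus B'/(x-z)=(B')^{d-1}\oplus D.
\]
This proves (1). The quotient in (2) is again $T/(x-z)$. By \eqref{e:U} the quotient in (3) is $\bar T/(zB\res g)\cong B^{d-1}\oplus\cO/2$.

\emph{The module $F(\bD)$.} This is the quotient of $(T,U)$ by the transfer from $\langle s\rangle$. The upper term is $T/\pi B=T/\pi$, so (1) and (2) hold as before. In $U$ the image of the transfer is spanned over $B$ by $\two(a)$ and its conjugate, whose sum lies in $\bar T$. Modulo $\mathfrak m_B$, the element $\two(a)$ is a nonzero multiple of $a^{2d-1}$. It is therefore part of a $B$-basis of $U/\bar T$, and the quotient in (3) is free.

\emph{The module $F(\bC')$.} This is the cokernel of the restriction $(T,U)\to(B,B\times B)$. The map is onto on the upper terms. On the lower terms it sends $a$ to $(0,z)$, so its image consists of the pairs that are congruent modulo $z$. The cokernel is $(0,\cO/2)$.
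\end{proof}

\section{Oriented subgroups of $\G_h$}\label{s:or}

In this section $p=2$ and $m\geq4$. We express the ingredients of $\Or_m(\G_h)$ in topological terms.

The sign character induces a map $\Sub_m(\G_h)\to\Spec E^0(\Loops^hBC_2)=\G_h[2]$. The sign is the determinant of the permutation representation, so by Theorem \ref{t:SS} this map sends $H$ to the sum of its points. Hence the ideal $\fa\subset S$ of $Z$ is generated by the image of the kernel of $E^0(\Loops^hBC_2)\to\cO$. It is $(x)$ on the even components and the unit ideal on the odd ones. In particular $\res\fa=0$.

The elements of a nontrivial finite abelian $2$-group have nonzero sum exactly when the group is cyclic. Since $S$ is reduced and flat, the ideal of $\Cyc$ is
\[
J=\Ann_S(\fa),
\]
and $J\cap\fa=0$. Thus
\begin{equation}\label{e:or}
\Gamma\Or_m(\G_h)=\{(f,f')\in S/\fa\times S/\fa\mid f-f'\in(J+\fa)/\fa\}.
\end{equation}

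The indices $\binom ml$ are even for $0<l<m$. So restriction to the trivial subgroup defines a ring map $\varepsilon:N\to\cO/2$. We also write $\varepsilon$ for its composite with $\res$. This composite is onto, and it classifies the infinitesimal subgroup $m[0]$.

Suppose that $m\geq8$. Let $\tau\in N$ be the transfer of $1$ from $\Alt_{m/2}\wr\Sigma_2$. This subgroup has even index $\binom m{m/2}$, so $\varepsilon(\tau)=0$. By Lemma \ref{l:pos}, the character of $\tau$ is $2\nu(Q)$ on positive tuples and $0$ on the others. Therefore
\[
1_+=\tau/(\tau+\sigma\tau)\in N[1/2]
\]
is the characteristic function of the positive tuples. The idempotents $1_+$ and $\sigma1_+=1-1_+$ split $N[1/2]$ into two copies of $(S/\fa)[1/2]\cong J[1/2]$.

\section{An alternating Strickland's theorem}\label{s:main}

We begin with the odd primes, where Section \ref{s:covers} enters only through Lemma \ref{l:basis}. The other three subsections concern the prime $2$.

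\subsection{Odd primes}
Let $p$ be odd. The ring $E^0(BSO(2r))$ consists of the Weyl invariants in $\cO[\![x_1,\ldots,x_r]\!]$. It contains the Euler class $e=x_1\cdots x_r$. This class changes sign with the orientation, restricts to $c_r$ on $BU(r)$, and has square $(-1)^r$ times the top Chern class of the complexification.

On the component $A\wr\Sigma_j$, let $\bar\rho$ be the real reduced permutation representation of $\Sigma_j$. It is oriented on the double cover, so we obtain $e\in N$ with $\sigma e=-e$. (If $j=1$ then $e=(1,-1)$.) The divisor of $\bar\rho\otimes\mathbb C$ is $H_0-[0]$, as one sees on characters. Hence $e^2=\delta(H)$.

\begin{thm}\label{t:odd}
For odd $p$, the map $S[s]/(s^2-\delta)\to N$ with $s\mapsto e$ is an isomorphism.
\end{thm}
\begin{proof}
The case $j=1$ is clear. If $j>1$, apply Lemma \ref{l:basis} to $X=BA$, once for $\Sigma_j$ and once for $\Alt_j$. It shows that the assertion for $A\wr\Sigma_j$ is a base change of the assertion for $\Sigma_j$. So we may assume that $h=0$.

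Since $2$ is invertible, $N=S\oplus N^-$, where $\sigma=-1$ on $N^-$. The element $\delta$ is not a zero divisor in $S$, so it suffices to show that $N^-=eS$.

Let $P_k=P_{k-1}\wr C_p\subset\Alt_m$ be the Sylow subgroup. Let $L_k$ be the quotient of $E^0(BP_k)$ by transfers from intransitive subgroups. The group $(\F_p^\times)^k$ normalizes $P_k$ in $\Sigma_m$. Its first factor permutes the $p$ blocks, and the other factors act diagonally on them. The sign character of this group is the product of the Legendre symbols. Let $L_k^-$ be the corresponding eigenspace, and let $e_k\in L_k$ be the restriction of $e$. We claim that $L_k^-\subset e_kL_k$.

For $k=1$ we have $L_1=\cO[\![z]\!]/([p](z)/z)$. If $z$ is a $p$-typical coordinate, then $\F_p^\times$ acts on it by the Teichm\"uller character. So $L_1^-$ is spanned by the powers $z^i$ with $i\equiv(p-1)/2$ modulo $p-1$. On the other hand, $\bar\rho$ is a sum of $(p-1)/2$ faithful complex characters of $C_p$. So $e_1$ is a unit multiple of $z^{(p-1)/2}$.

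For $k>1$, the power operation induces a ring map $P:L_{k-1}\to L_k$. The groups $P_i$ are $E$-free \cite{HKR}, so by Lemma \ref{l:basis} the elements $cP(u)$ with $c\in L_1$ and $u\in L_{k-1}$ span $L_k$. The first factor $\F_p^\times$ fixes $P(u)$ and the other factors fix $c$. Hence $L_k^-$ is spanned by the elements $cP(u)$ with $c\in L_1^-$ and $u\in L_{k-1}^-$. The restriction of $\bar\rho$ to $P_k$ is the sum of the reduced representation of $C_p$ and the extended power of that of $P_{k-1}$. So $e_k$ is a unit multiple of $e_1P(e_{k-1})$, and the claim follows by induction.

The transfer provides an $N$-linear retraction of $N\to L_k$, and $N^-$ maps into $L_k^-$. Applying the retraction to the claim gives $N^-\subset eN$. Taking eigenspaces gives $N^-=eS$.
\end{proof}

\subsection{Calculations at height $1$}
From now on $p=2$.

\begin{prop}\label{p:ht1}
Let $m\geq4$. After localization at the prime $(2)$ of $\cO$, the following hold.
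\begin{enumerate}
\item The map $\res:S/\fa\to N$ is injective and has torsion-free cokernel.
\item The map $\varepsilon$ takes the torsion submodule of $N$ isomorphically onto $\cO/2$.
\item At every point in the support of $J/\tr(1)S$, the characteristic is $2$ and the group of geometric points of $H$ is not cyclic.
\item If $m\geq8$, the image of $N$ in $N[1/2]$ is $\res S+1_+\res J$.
\end{enumerate}
\end{prop}
\begin{proof}
All the ideals, maps and elements in the statement are respected by Proposition \ref{p:red}. By faithful flatness we may assume that $E=K_2$, with $h$ arbitrary. Recall that $K_2^0(BG)$ is the quotient of $\Z_2\otimes R(G)$ obtained by restricting characters to elements of $2$-power order, and that transfer is induction.

We work on one component $G=A\wr\Sigma_j$ at a time, and keep the names $S$ and $N$ for its factors. In characteristic $2$ the group of geometric points of $H$ is $A^*$. The ring $S=\Z_2[A^*]$ is detected by the values of characters on the elements $g_c$, and $\fa$ is generated by $1-\chi$ on even components. On an odd component $S/\fa$, $N$ and $J$ are all zero, so three cases remain.

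\emph{$A=0$.} Here $S=\Z_2$ and $\chi=-1$, so $S/\fa=\F_2$ and $J=0$. Every element of $2$-power order in $\Alt_m$ commutes with an odd permutation. So $\sigma$ acts trivially on $K_2^0(B\Alt_m)$, and $\res$ is onto by Proposition \ref{p:perm} and \eqref{e:inv}. The map $\varepsilon$ shows that $N\neq0$. Hence $N=\F_2$.

\emph{$A$ is not cyclic.} Here $\fa=0$, $J=S$ and $N=S\times S$. The module $J/\tr(1)S$ is $S/2$. If $m\geq8$, Lemma \ref{l:gc} shows that $1_+$ is $(1,0)$ or $(0,1)$.

\emph{$A\neq0$ is cyclic and $j\geq2$.} Here $\fa=(1-\psi)$, and $J$ is generated by $1+\psi=\tr(1)$. The ring $\bar S=S/\fa$ is the span of the characters of $2A$, and $J$ maps onto $2\bar S$.

Let $G^+=\ker\chi$ and $G'=A\wr\Sigma_{j/2}$. Let $L$ be the intersection of $G^+$ with $G'\wr C_2$, where the two halves are the even and the odd blocks. Let $L_0=G^+\cap(G'\times G')$. Pull back the characters $\lambda$ and $\zeta$ of Proposition \ref{p:F} along $L\to V$, and put $\xi=\Ind_L^{G^+}\lambda$. We claim that $N=\bar S\oplus\bar S\xi$.

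The irreducible representations $\Phi$ of $G$ are indexed by families of partitions parametrized by $A^*$, and tensoring with $\chi$ translates the parameter by $\psi$ \cite[Section 7]{Zel}. If $\Phi\not\cong\Phi\chi$, then $\Phi$ stays irreducible on $G^+$. Otherwise it splits into two irreducible constituents. In that case $\Phi=\Ind_{G'\times G'}^G(\phi\boxtimes\phi\chi)$, where $\phi$ is obtained by restricting the family to a set of representatives for $A^*/\langle\psi\rangle$. Then
\[
\Phi|_{G^+}=\Ind_{L_0}^{G^+}(\phi\boxtimes\phi\chi)=\Ind_L^{G^+}(\lambda P(\phi))+\Ind_L^{G^+}(\lambda\zeta P(\phi)),
\]
where $P(\phi)$ is $\phi\boxtimes\phi$ with the swap action. These two summands must be the constituents. So $R(G^+)$ is spanned by restrictions from $G$ and by the elements $\Ind_L^{G^+}(\lambda P(\phi))$.

Modulo transfers from intransitive subgroups, the last expression is additive in $\phi$. It also vanishes when $\phi$ is itself such a transfer. By \cite[Section 7]{Zel} we may therefore take $\phi=t\circ\Nm$ with $t\in A^*$, and then the expression is $t\xi$. Thus $N=\bar S+\bar S\xi$.

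For $c\in2A$, the element $g_c$ preserves just one partition of the blocks into halves, and its image in $V$ is the swap. So $\xi(g_c)=1$, while $\xi=-1$ on the conjugates of $g_c$ by elements outside $G^+$. Transfers from intransitive subgroups vanish on all of these elements. It follows that the sum is direct and that $N$ is detected by these values.

Finally let $m\geq8$. By Lemma \ref{l:gc} we have $2\cdot1_+=1+\eta\xi$, where $\eta$ is plus or minus a character of $2A$. Since $\eta$ is a unit of $\bar S$, we obtain $\res S+1_+\res J=\bar S+\bar S(1+\eta\xi)=N$.

All four assertions can be read off from these three cases.
\end{proof}

\subsection{The module structure}

\begin{prop}\label{p:std}
Let $j$ be a power of $2$ with $|A|j\geq2$. Then $\bN(A,j)$ is standard. Moreover, for $m\geq4$:
\begin{enumerate}
\item $\res:S/\fa\to N$ is injective and has free cokernel;
\item $\tr N=J$, the module $S/J$ is free, and $J/\tr(1)S$ is free over $\cO/2$;
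\item the torsion submodule of $N$ is isomorphic to $\cO/2$, the map $\varepsilon$ is injective on it, and the quotient $\bar N$ of $N$ by its torsion is free.
\end{enumerate}
\end{prop}
\begin{proof}
If $A$ is not cyclic, then $\bN(A,j)$ is a sum of copies of $\bC$, by Theorem \ref{t:SS} and Lemma \ref{l:sign}. Assertions (1) and (2) are clear on such components, and on odd components.

For cyclic $A$ we use induction on $j$. We have $\bN(0,2)=\bD$. If $A\neq0$ then $\bN(A,1)$ is a sum of copies of $\one$, by the proof of Proposition \ref{p:perm}. In the other cases $M=\bN(A,j)$ satisfies the conclusions of Proposition \ref{p:F}, by Lemma \ref{l:retract} and induction. It is also the pair of factors of $S$ and $N$ for an even component with $m\geq4$. Write
\[
M\up=R^a\oplus D^b\oplus\cO^c.
\]

The modules $M\up/x=\cO^{a+c}\oplus(\cO/2)^b$ and $M\down/\res M\up$ inject into their localizations at $(2)$. So Proposition \ref{p:ht1}(1) shows that $M\up/x\to M\down$ is injective with free cokernel.

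We have $2\Ann(x)=\tr\res\Ann(x)\subset\tr M\down\subset\Ann(x)$. Since $M\up/\tr M\down$ is free, it follows that
\[
\tr M\down=\Ann(x)=\two(x)R^a\oplus\cO^c.
\]
The quotient of this by $\tr(1)M\up=\tr\res M\up$ is $(\cO/2)^c$. This proves (1) and (2) on the component.

Choose $w_1,\ldots,w_c\in M\down$ whose transfers form a basis of the summand $\cO^c$. The transfer maps the free module $M\down/\res M\up$ onto $(\cO/2)^c$, so the $w_i$ extend to a basis of it by elements $w'_l$. After subtracting elements of $\res M\up+\sum\cO w_i$, we may assume that $\tr w'_l=0$. Then $\sigma w'_l=-w'_l$, while $w_i+\sigma w_i=\res\tr w_i$. Hence $M$ is the direct sum of $\one^a$, of $(\bD')^b$, of a copy of $\bC$ for each $w_i$, and of a copy of $\bC'$ for each $w'_l$. This completes the induction.

In particular $N$ is a sum of copies of $\cO$ and $\cO/2$. Now (3) follows from Proposition \ref{p:ht1}(2).
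\end{proof}

\subsection{Gluing the two sheets}
Let $m\geq8$. Since $\bar N$ is free, Proposition \ref{p:ht1}(4) shows that $1_+\res y\in\bar N$ for every $y\in J$. The induced map
\begin{equation}\label{e:J}
J\to\bar N/\res S=N/\res S
\end{equation}
is a map of free modules. It is an isomorphism after inverting $2$, and it is onto after localizing at $(2)$. So it is an isomorphism. It remains to lift these elements to $N$ in a multiplicative way.

\begin{prop}\label{p:lift}
For each $y\in J$ there is a unique $\theta(y)\in N$ that maps to $1_+\res y$ in $\bar N$ and satisfies $\varepsilon(\theta(y))=0$.
\end{prop}
\begin{proof}
Uniqueness follows from Proposition \ref{p:std}(3). By the same result, $\varepsilon$ maps the torsion of $N$ onto a nonzero principal ideal $(c)\subset\cO/2$. Applying $\varepsilon$ to an arbitrary lift of $1_+\res y$ defines a map
\[
\omega:J\to\cO/(2,c).
\]
It is $S$-linear, where $S$ acts on the target through $\varepsilon$. We must show that $\omega=0$. The element $\tau$ is a lift of $1_+\res\tr\tau=1_+(\tau+\sigma\tau)$, so $\omega(\tr\tau)=0$.

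Suppose that $\omega\neq0$. Let $\fp\subset\cO$ be an associated prime of its image. Since $\cO/(2,c)$ is a complete intersection, $\fp$ has codimension $2$. Let $\fq\subset S$ be the preimage of $\fp/(2)$ under $\varepsilon$. Then $\omega_\fq\neq0$. We obtain a contradiction by showing that $\tr\tau$ generates $J_\fq$.

We first show that $\tr(1)$ generates $J_\fq$. Otherwise the $S$-module $J/\tr(1)S$ has an associated prime $\fq'\subset\fq$. This module is free over $\cO/2$, so $\fq'$ lies over $(2)$. By Proposition \ref{p:ht1}(3), the group of geometric points of $H$ at $\fq'$ is not cyclic.

Now pass to the completion of $S_\fq$, which is faithfully flat and so has a prime over $\fq'$. At $\fq$ we have $H=m[0]$. Therefore $H$ is connected over the completion, and it lies in the connected part $\G^\circ$ of $\G$ there. The locus in $\Spec\cO$ on which the connected part of $\G$ has height at least $3$ is empty or has codimension $3$. So $\G^\circ$ has height at most $2$. It has dimension $1$, so at a geometric point of characteristic $2$ its \'etale quotient has height at most $1$. Hence the group of geometric points of $H$ at $\fq'$ is cyclic. This is a contradiction.

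Thus $\tr\tau=f\tr(1)$ for some $f\in S_\fq$. The module $J_\fq$ is nonzero and torsion free, so some minimal prime $\fq_0\subset\fq$ lies in the support of $J$. This prime has characteristic $0$ and corresponds to a noncyclic group $Q$. Modulo $\fq_0$ we have $\tr(1)=2$ and $\tr\tau=2\nu(Q)$. So $f\equiv\nu(Q)$ modulo $\fq_0$. Since $\nu(Q)$ is odd, $f$ is a unit.
\end{proof}

\begin{thm}\label{t:two}
For $p=2$ and $m\geq8$, there is an isomorphism of $S$-algebras $N\cong\Gamma\Or_m(\G_h)$ under which $\sigma$ exchanges the two copies of $Z$.
\end{thm}
\begin{proof}
By Proposition \ref{p:std}(1) and \eqref{e:J},
\[
N=S/\fa\oplus\theta(J).
\]
The uniqueness in Proposition \ref{p:lift} shows that $\theta$ is $S$-linear and that $\theta(y)\theta(y')=\theta(yy')$. Therefore
\[
f+\theta(y)\mapsto(f+y,f)
\]
is a map of $S$-algebras $N\to S/\fa\times S/\fa$. It is injective because $J\cap\fa=0$, and its image is the ring \eqref{e:or}.

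We have $\tr\theta(y)=y$, since this holds after inverting $2$ and $S$ is torsion free. Hence $\sigma\theta(y)=\res y-\theta(y)$, which says that $\sigma$ exchanges the coordinates.
\end{proof}

Theorems \ref{t:odd} and \ref{t:two} prove the theorem of the introduction. Parts (1) and (2) of the corollary are parts (3) and (2) of Proposition \ref{p:std}. For part (3), Lemma \ref{l:sign} identifies $G(r,2,j)$ with the kernel of $\chi$ on $\Z/r\wr\Sigma_j$. Its ring is therefore a factor of $N$ for $h=1$. This factor is free because $\varepsilon$ vanishes on it.

\section{Appendix: The group $\Alt_4$}

Let $p=2$ and $m=4$, and write $\Alt_4=V\rtimes C_3$. Let $\mathrm{Lev}$ be the scheme of homomorphisms $\varphi:V^*\to\G_h$ such that $[0]+[\varphi(\lambda)]$ is a subgroup for each nontrivial $\lambda\in V^*$.

\begin{prop}
There is an isomorphism $\Spec(E^0(\Loops^hB\Alt_4)/I_{tr})\cong\mathrm{Lev}/C_3$.
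\end{prop}
\begin{proof}
Every map $\Z_2^h\to\Alt_4$ lands in $V$, so $E^0(\Loops^hB\Alt_4)=E^0(\Loops^hBV)^{C_3}$. Let $I\subset E^0(\Loops^hBV)$ be generated by transfers from the three subgroups $\ker\lambda$. The maximal intransitive subgroups of $\Alt_4$ are these and the subgroups of order three. A transfer from a subgroup of order three is a transfer from the trivial subgroup, because $3$ is invertible. Averaging over $C_3$ therefore gives $I_{tr}=I^{C_3}$, and $N=(E^0(\Loops^hBV)/I)^{C_3}$.

We have $\Spec E^0(\Loops^hBV)=\Hom(V^*,\G_h)$. Restriction to $\ker\lambda$ is onto, so the transfers from $\ker\lambda$ are generated by the transfer of $1$. This element is pulled back along $\lambda:V\to\Sigma_2$. By \eqref{e:SS} for $\Sigma_2$, it vanishes exactly where $[0]+[\varphi(\lambda)]$ is a subgroup. So $I$ is the ideal of $\mathrm{Lev}$.
\end{proof}

The hypothesis $k\geq3$ in the main theorem cannot be dropped when $n\geq2$. Take $h=0$. The two conjugacy classes of surjections $\Z_2^n\to V$ with a given kernel are exchanged by $GL_n(\Z_2)$. So the double cover $\Spec N[1/2]\to Z[1/2]$ is not trivial.

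\end{document}
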